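\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\G{\mathbb{G}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cY{\mathcal{Y}}
\def\pr{\noindent\emph{Proof} : }
\def\no#1{\medskip\noindent #1\kern8pt}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Def{\operatorname{Def}}
\newcommand\End{\operatorname{End}}
\newcommand\rs{\operatorname{res}}
\newcommand\sm{\operatorname{sm}}

\title[Elliptic genus and antisymplectic involutions]{The elliptic genus of the fixed locus of an antisymplectic involution}
\author{Claude}
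\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14J42, 58J26}

\begin{document}

\begin{abstract}
Let $X$ be a deformation of the Hilbert scheme of $n$ points on a K3 surface, and $F$ the fixed locus of an antisymplectic involution of $X$. We compute a three-parameter elliptic genus of $F$, which specializes to the $\hat A$-genus, the $\chi_y$-genus and Ochanine's genus. It is a coefficient of an explicit theta product, and depends only on $n$, the trace of the involution on $H^{1,1}(X)$, and a sign. Conversely, every genus with this property is a specialization of ours. For each $n\geq 3$ these data do not determine all the Chern numbers of $F$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma$ be an antisymplectic involution of an irreducible holomorphic symplectic manifold $X$ of dimension $2n$, and $F$ its fixed locus. Beauville \cite{B} proved that $\hat A(F)=1$ when $n$ is even. He deduced that, if $X$ is of $K3^{[2]}$-type, all Chern numbers of $F$ are determined by the trace $t$ of $\sigma$ on $H^{1,1}(X)$. We find the optimal extension of these results to manifolds of $K3^{[n]}$-type. \emph{A genus $\Phi$ with values in $\Q[c,\delta,\varepsilon]$, refining $\hat A$, is given on $F$ by a closed formula in $n$, $t$ and a sign} (Theorem 1), \emph{and every genus determined by these data factors through $\Phi$} (Theorem 2). No hypothesis is made on the involution. Other deformation types are not treated.

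The formula is stated in \S1. To prove it we compare two involutions which differ by a reflection: one lives on the resolution of a singular symplectic variety, the other on its smoothing. The local computation is done in \S2, globalized in \S3, and applied in \S4. In \S5 we reduce everything to Enriques surfaces. Theorem 2 is proved in \S6, and \S7 contains examples.

Beyond dimension 4, Rizzo \cite{R} has computed the Chern numbers of $F$ for EPW cubes, and Baird \cite{Ba} has studied the cohomology of $F$ for natural involutions of Hilbert schemes. The idea of degenerating $(X,\sigma)$ to a divisorial contraction is due to Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS1,FMOS2}. Contractions of $(-2)$-classes are used to find fixed points in \cite{MM}, and their stratification goes back to Markman \cite{M1}. The argument of \S3 adapts the restriction method for Thom polynomials \cite{Ri}. Theorem 2 is modelled on the characterizations of elliptic genera by Totaro \cite{T} and Schreieder \cite{S}; the genus $\Phi$ is a specialization of Schreieder's.

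\section{The elliptic genus of the fixed manifold}

\no{1.1} From now on $X$ is of $K3^{[n]}$-type, with $n\geq2$, and $\sigma$, $F$, $t$ are as above. Then $X$ is projective and $F$ is Lagrangian \cite{B}. The involution acts on the discriminant group $\Z/(2n-2)$ of $H^2(X,\Z)$ by a \emph{sign} $\nu=\pm1$ (\cite{M3}, \S9). For $n=2$ either sign may be chosen.

\no{1.2} Let $c,\delta,\varepsilon$ be parameters of weights $1,2,4$. Let $f(x)=1/x+\cdots$ be the odd Laurent series with $f'^2=f^4-2\delta f^2+\varepsilon$, and put $g=c+f$. For a bundle $E$ with Chern roots $x_i$, and for a compact complex manifold $M$, we set
\[\Phi(E)=\prod_i x_i\,g(x_i)\ ,\qquad \Phi(M)=\int_M\Phi(T_M)\in\Q[c,\delta,\varepsilon]\ .\]
For $c=0$ this is Ochanine's genus \cite{O}, and for $(c,\delta,\varepsilon)=(0,-\frac18,0)$ it is $\hat A$. For $c=\frac{1+y}2$, $\delta=\frac{(1-y)^2}4$, $\varepsilon=\delta^2$ it is $\chi_{-y}=\sum(-y)^p\chi(\Omega^p)$. We have $\Phi(M)=e(M)c$ for a curve and $\Phi(M)=e(M)c^2+\mathrm{sign}(M)\delta$ for a surface.

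\no{1.3} Define polynomials $\gamma_j=\gamma_{-j}$, of weight $j^2$, by $\gamma_0=1$ and
\begin{equation}\label{gamma}
\sum_{j=-k}^k(-1)^j\,\gamma_j\,\Phi(\Gr(k+j,2k))=0\qquad(k\geq1)\ .
\end{equation}
Thus $\gamma_1=c$ and $\gamma_2=c^4-\varepsilon$. Let $\bar S$ be an Enriques surface. We put
\[\Theta(q)=\sum_{j\in\Z}\gamma_j\,q^{j^2}\ ,\qquad \cE(q)=\sum_{m\geq0}\Phi(\bar S^{[m]})\,q^{2m}\ .\]
Closed forms for both series are given in 1.4.

\begin{theorem}
Let $X$ be of $K3^{[n]}$-type, and $\sigma$ an antisymplectic involution of $X$ with trace $t$, sign $\nu$ and fixed manifold $F$.

$a)$ $\Phi(F)$ is the coefficient $\Psi_n(t,\nu)$ of $q^n$ in
\[\Theta(-\nu q)^{\frac{1-\nu t}{2}}\ \cE(q)\ .\]

$b)$ The integer $t$ is odd, with $-19\leq t\leq21$. All such pairs $(t,\nu)$ occur, except that $(-19,1)$ occurs if and only if $n-1$ is a sum of two coprime squares, and $(21,-1)$ if and only if $n-1$ is a sum of three squares without common factor.
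\end{theorem}

\begin{corollary}
$\chi_{-y}(F)$ is the coefficient of $q^n$ in
\[\Bigl(\sum_{j\in\Z}y^{\frac{j(j-1)}2}(-\nu q)^{j^2}\Bigr)^{\frac{1-\nu t}2}\prod_{k\geq1}\frac1{(1-y^{k-1}q^{2k})(1-y^{k}q^{2k})^{10}(1-y^{k+1}q^{2k})}\ .\]
In particular $\chi(\cO_F)$ is the coefficient of $q^n$ in $(1-\nu q)^{\frac{1-\nu t}2}(1-q^2)^{-1}$.
\end{corollary}

Indeed the $\chi_{-y}$-genus of a Grassmannian is a Gaussian binomial coefficient, so the $q$-binomial theorem gives $2\gamma_j=y^{j(j-1)/2}+y^{j(j+1)/2}$. The series $\cE$ is then given by \cite{GS}. For the $\hat A$-genus we have $\Theta=1$ and $\cE=(1-q^2)^{-1}$, which gives back Beauville's formula.

\no{1.4} Let $\theta_1,\ldots,\theta_4$ be Jacobi's theta functions, with quasi-periods $\pi,\pi\tau$. For $u\in\C$ general, Landen's transformation gives
\begin{equation}\label{landen}
\frac{\theta_4(u)}{\theta_4(0)}+\frac{\theta_1(u)\,\theta_4(x)}{\theta_4(0)\,\theta_1(x)}
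=\frac{\theta_1(\frac{x+u}2|\frac\tau2)\,\theta_2(\frac{x-u}2|\frac\tau2)}{\theta_1(\frac x2|\frac\tau2)\,\theta_2(\frac x2|\frac\tau2)}\ .
\end{equation}
After rescaling $x$ to make the residue $1$, this is the function $g$ for some value of $(c,\delta,\varepsilon)$. These values are dense in the weighted projective plane $\P(1,2,4)$. Since our formulas are homogeneous, we may use this parametrization to prove them. We will see in Lemma 3 that
\[\gamma_j=\theta_4(ju)/\theta_4(0)\ .\]

Put $G(x)=g(x)g(-x)$; in the variable of \eqref{landen} it is $\theta_1(x+u)\theta_1(x-u)/\theta_1(x)^2$. So on holomorphic symplectic manifolds $\Phi$ is the usual two-variable elliptic genus. Lemma 7 below and the product formula of \cite{BL} for Hilbert schemes then give
\[\cE(q)=\prod_{k\geq1,\ m\geq0,\ l\in\Z}\bigl(1-q^{2k}e^{2\pi im\tau+2ilu}\bigr)^{-a(4km-l^2)}\ ,\]
where $\sum a(4m-l^2)e^{2\pi im\tau+2ilu}=10+2\cos 2u+\cdots$ is the weak Jacobi form $\phi_{0,1}$.

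\begin{lemma}
If $(X,\sigma)$ and $(X',\sigma')$ are equivariantly birational, then $\Phi(F)=\Phi(F')$.
\end{lemma}

\pr Equivariantly birational projective manifolds with trivial canonical bundle have the same orbifold elliptic genus (\cite{BL}, \S3). For the group $\Z/2$ this genus is a sum of four terms, one for each pair of group elements. Since $N_{F/X}\cong T_F^*$, formula \eqref{landen} shows that the term of the pair $(\sigma,1)$ is $\Phi(F)$, up to normalization and a change of variables. To isolate it, multiply $X$ and $X'$ by $E^m$, where $E$ is an elliptic curve with the involution $-1$. The four terms get multiplied by the $m$-th powers of the distinct functions $0$ and $4\theta_i(z)/\theta_i(0)$, $i=2,3,4$. As $m$ is arbitrary, each term is the same for $X$ and $X'$.\qed

\section{Matrices of square zero}

\no{2.1} Let $V=\C^{2k}$, $0\leq j\leq k$, and $\G=\Gr(k-j,V)$. Put
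\begin{align*}
C_{k,j}&=\{A\in\End V\mid A^2=0,\ \rk A\leq k-j\}\ ,\\
\tilde\cC_{k,j}&=\{(W,A,s)\in\G\times\End V\times\C\mid (A-s)V\subset W,\ (A+s)W=0\}\ ,
\end{align*}
and let $\cC_{k,j}$ be the image of $\tilde\cC_{k,j}$ in $\End V\times\C$. We recall some standard facts (see \cite{KP,M1}). The cone $C_{k,j}$ is normal, with singular locus $C_{k,j+1}$. It has two \emph{Springer resolutions} $T^*\Gr(k\pm j,V)$, which are small and distinct if $0<j<k$. The map $\tilde\cC_{k,j}\to\cC_{k,j}$ is an isomorphism over $s\neq0$, and is $T^*\G\to C_{k,j}$ over $s=0$; by the graded Nakayama lemma its source and target have the same ring of functions. Near a matrix $A\in C_{k,j}$ of rank $k-l$, each of these objects is the product of a manifold with the corresponding object for the $2l$-dimensional space $\operatorname{Ker}A/\operatorname{Im}A$.

\no{2.2} Let $j<k$. A linear automorphism of $C_{k,j}$ preserves the flag variety $\P(C_{k,k-1})$, so it has the form $A\mapsto\lambda\xi A\xi^{-1}$ or $A\mapsto\lambda\xi A^{\mathsf T}\xi^{-1}$. The first kind lifts to the two Springer resolutions, and the second exchanges them. Both extend to $\cC_{k,j}$ by $s\mapsto\lambda s$.

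This linear extension is unique, up to $s\mapsto-s$ when $j=0$. Indeed, an extension of the identity has the form $(A_0,s)\mapsto(A_0+sB,\mu s)$, where $A_0$ is the traceless part of $A$. Then $\Tr(A_0B)$ is constant on the conjugacy class $s=1$, so $B=0$, and the eigenvalues determine $\mu$.

\begin{lemma}
Let $\tilde Y\to Y$ be a symplectic resolution of a projective variety, locally isomorphic to a Springer resolution of some $C_{k,j}\times\C^d$. Let $\tilde\cY\to\cY$ be a deformation of it over a disc. Assume that the Kodaira--Spencer class $\kappa\in H^1(T_{\tilde Y})\cong H^1(\Omega^1_{\tilde Y})$ has nonzero degree on the contracted curves. Then the pair $(\cY,Y)$ is locally isomorphic to $(\cC_{k,j},C_{k,j})\times\C^d$.
\end{lemma}

\pr We may assume that $m=k-j>0$ and that the resolution is $T^*\G$. We claim that
\begin{equation}\label{van}
H^1(T^*\G,\ T_{\tilde\cC_{k,j}}|_{T^*\G})=0\ .
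\end{equation}
The space $\tilde\cC_{k,j}$ is the total space of an extension $0\to\Omega_\G\to\mathcal N\to\cO_\G\to0$, which is not split because the fibre $s=1$ is affine. Let $p:T^*\G\to\G$ be the projection. By Bott's theorem $H^1(\cO)=H^1(p^*T_\G)=0$ on $T^*\G$. So it suffices to show that the coboundary $\partial:\C[C_{k,j}]\to H^1(p^*\Omega_\G)$ is onto.

Let $V_\lambda$ be the $GL(V)$-module with highest weight $(\lambda_1,\lambda_2,\ldots,-\lambda_2,-\lambda_1)$. By Cauchy's formula and Bott's theorem, $H^1(p^*\Omega_\G)$ is the sum of the $V_\lambda$, taken once each, over the partitions with less than $m$ parts. The same is true of $\C[C_{k,j+1}]$. If $\partial\phi=0$, restricting to curves in the fibres of $T^*\G\to C_{k,j}$ shows that $\phi$ vanishes on $C_{k,j+1}$. So the image of $\partial$ contains all these $V_\lambda$, which proves \eqref{van}.

Let $\tilde U\subset\tilde Y$ be the preimage of a small Stein neighbourhood $U$ of the vertex $y$. By \eqref{van} the map $\tilde U\to\tilde\cC_{k,j}\times\C^d$ extends to the formal neighbourhood of $\tilde U$ in $\tilde\cY$. To first order, the pull-back of $s$ is the coordinate of the disc times a function $\phi\in\cO(U)$. Then $\kappa|_{\tilde U}$ is $\phi$ times the Kodaira--Spencer class of the model, so $\phi(y)\neq0$. The extension is therefore a formal isomorphism along the fibre over $y$. Taking functions gives an isomorphism of the completed pairs, and we conclude by Artin approximation.\qed

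\no{2.3} The following sums will appear by torus localization. For variables $x_1,\ldots,x_{2k}$ and subsets $I\subset\{1,\ldots,2k\}$, put
\[P_m=\sum_{|I|=m}\ \prod_{i\in I,\ l\notin I}g(x_l-x_i)\ .\]
For variables $x_1,\ldots,x_k$ and subsets $I\subset\{1,\ldots,k\}$, put
\begin{align*}
R&=\sum_{\eta\in\{\pm1\}^k}\ \prod_ig(2\eta_ix_i)\prod_{i<l}G(\eta_ix_i+\eta_lx_l)\ ,\\
Q_j&=\sum_{2|I|=k+j}\ \prod_{i\in I,\ l\notin I}G(x_i+x_l)\,G(x_i-x_l)\ .
\end{align*}

\begin{lemma}
We have $\gamma_j=\theta_4(ju)/\theta_4(0)$, and for $k\geq1$:

$a)$ $P_m=P_{2k-m}$ and $\sum_j(-1)^j\gamma_jP_{k+j}=0$;

$b)$ $R=\sum_j\gamma_jQ_j$.
\end{lemma}

\pr We prove $a)$ and $b)$ with $\gamma_j$ replaced by $\theta_4(ju)/\theta_4(0)$. The constant term of $P_m$ is $\Phi(\Gr(m,2k))$, so the first assertion then follows from \eqref{gamma}.

We take for $g$ the function \eqref{landen}. It has periods $2\pi,\pi\tau$ and simple poles on $\Pi=\Z\pi+\Z\pi\tau$. It satisfies $g(x+\pi)=g(-x)=2c-g(x)$ and $g(-u)=0$. Put $[l]=\theta_1(\frac{lu}2|\frac\tau2)$, $\langle l\rangle=\theta_2(\frac{lu}2|\frac\tau2)$ and $\{l\}=[l]\langle l\rangle$. Then
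\[g(lu)=\frac{[l+1]\langle l-1\rangle}{\{l\}}\ ,\qquad G(lu)=\frac{\{l+1\}\{l-1\}}{\{l\}^2}\ ,\]
and Landen's transformation gives
\begin{equation}\label{add}
[k+j]\langle k-j\rangle+\langle k+j\rangle[k-j]=2\{k\}\,\gamma_j\ .
\end{equation}

$a)$ Let $\Sigma_k=\sum a_jP_{k+j}$, where $a_j=(-1)^j\gamma_j$ or $(a_j)$ is any odd sequence. We show that $\Sigma_k=0$ by induction. It is elliptic in each variable and symmetric, so it has no pole along $x_1=x_2$. The residue of $P_m$ along $x_1=x_2+\pi$ is a fixed constant times
\[\Bigl(\prod_{l\geq3}g(x_2-x_l)-\prod_{l\geq3}g(x_l-x_2)\Bigr)P_{m-1}(x_3,\ldots,x_{2k})\ .\]
So the residue of $\Sigma_k$ is $0$ if $k=1$, and is a multiple of $\Sigma_{k-1}=0$ otherwise. Hence $\Sigma_k$ is constant.

We evaluate it at $x_i=iu$, where only $I=\{1,\ldots,m\}$ contributes to $P_m$. With $m'=2k-m$ and $w_m=\prod_{i=1}^m\langle i-1\rangle/[i]$, we get $P_m=w_mw_{m'}/w_{2k}$. This settles the case of odd sequences. Put $b_m=w_m[m]\,w_{m'}\langle m'\rangle$ and $b_{2k+1}=0$. Then $b_0=0$ and $b_{m+1}=w_m\langle m\rangle\,w_{m'}[m']$. By \eqref{add} the remaining sum is proportional to $\sum(-1)^m(b_m+b_{m+1})=0$.

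$b)$ The difference $\Delta_k$ of the two sides is symmetric, and is even and $\Pi$-periodic in each variable. Its poles along $2x_1\in\Pi$ are at most simple, hence absent. The coefficient of its double pole along $x_1=x_2$ is a constant times
\[G(2x_2)\prod_{l\geq3}G(x_2+x_l)G(x_2-x_l)\cdot\Delta_{k-2}(x_3,\ldots,x_k)\ ,\]
and a symmetric function cannot have a simple pole there. Since $\Delta_0=\Delta_1=0$, we may assume by induction that $\Delta_k$ is constant.

At $x_i=(i-\frac12)u$ the right-hand side is $2\gamma_k$, and only $\eta=(1,\ldots,1)$ contributes to $R$. Thus
\[R=\prod_{i=1}^k\Bigl(g((2i-1)u)\prod_{l=i}^{2i-2}G(lu)\Bigr)=\frac{[2]\langle0\rangle}{\{1\}}\prod_{i=2}^k\frac{[2i]\{i-1\}}{[2i-2]\{i\}}=\frac{[2k]\langle0\rangle}{\{k\}}\ ,\]
which is $2\gamma_k$ by \eqref{add}.\qed

\section{Resolutions and smoothings}

\no{3.1} Let $Y$ be a finite-dimensional complex space whose germ at each point is isomorphic to some $(C_{k,0}\times\C^d,0)$. We call $k$ the \emph{depth} of the point, and denote by $Y_j$ the reduced subspace of points of depth $\geq j$. A \emph{system of sign $\nu$} on $Y$ consists of:
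\begin{itemize}
\item resolutions $\tilde Y_j\to Y_j$, locally isomorphic to Springer resolutions of $C_{k,j}\times\C^d$, given for all $j$ if $\nu=1$ and for $j=0$ if $\nu=-1$;
\item embeddings $Y_j\subset\cY_j$ with smooth complement, locally isomorphic to $C_{k,j}\times\C^d\subset\cC_{k,j}\times\C^d$, given for $j=0$ if $\nu=1$ and for all $j$ if $\nu=-1$;
\item an involution $\sigma$ of the resulting diagram, subject to the condition below.
\end{itemize}
The local isomorphisms need not be compatible with each other or with $\sigma$, and we allow $\cY_j$ to be shrunk around $Y_j$.

At a fixed point of depth $k$, the normal cones to the stratum (or to its preimage) form a diagram of the spaces of 2.1, with a linear involution. We require it to be isomorphic to one of the following \emph{models}:
\begin{itemize}
\item for $\nu=1$: $(A,s)\mapsto(-\xi A\xi^{-1},s)$, with $\xi^2=1$;
\item for $\nu=-1$: $(A,s)\mapsto(A^*,s)$, where $A^*$ is the adjoint for a nondegenerate symmetric or alternating form.
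\end{itemize}
There are finitely many models for each $k$. They are themselves systems, because the induced involution for $\operatorname{Ker}A/\operatorname{Im}A$ has the same form.

\begin{proposition}
Assume that $Y$ is compact, and that each $\cY_j$ has a proper $\sigma$-invariant map to the disc with central fibre $Y_j$. Let $F_j$ be the fixed locus in $\tilde Y_j$, and $F'_j$ the fixed locus in a nearby fibre of $\cY_j$. Then
\[\Phi(F'_0)=\sum_{j\in\Z}(-1)^j\gamma_j\,\Phi(F_{|j|})\ \hbox{ if }\nu=1\ ,\qquad \Phi(F_0)=\sum_{j\in\Z}\gamma_j\,\Phi(F'_{|j|})\ \hbox{ if }\nu=-1\ .\]
\end{proposition}

The proof occupies the rest of this section.

\no{3.2} A system is \emph{over} a manifold with involution $B$ if its spaces map to $B$ compatibly and equivariantly, and these maps are induced in suitable local models by submersions of $\C^d$ to $B$. It can then be pulled back along any equivariant holomorphic map $\phi:B'\to B$.

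A \emph{natural class} $D$ assigns to each system an element of the Borel--Moore homology $H_*(Y^\sigma,\C)$. It must be compatible with isomorphisms and restriction to open subsets, and satisfy
\[D(\phi^*Y)=\Phi(T_{B'^\sigma}-\phi^*T_{B^\sigma})\cap\phi^!D(Y)\ ,\]
where $\phi^!$ is the Gysin map of $B'^\sigma\to B^\sigma$. We also consider natural classes defined only on systems of depth $\leq k$. Suppose that a linear algebraic group acts on a system. Applying $D$ to the finite-dimensional approximations of the Borel construction, and dividing by the class $\Phi$ of the base, we get a class in completed equivariant homology.

Let $\rs_j$ be the push-forward of $\Phi(T_{F_j})\cap[F_j]$, where $F_j=\tilde Y_j^\sigma$. Next, resolve $\cY_j$ by blowing up the strata of depth $>j$, deepest first (compare Lemma 4), and let $\mathcal F_j$ be the fixed locus of this resolution. Intersect the class
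\[\Phi\bigl(T_{\mathcal F_j}-\cO(Y_j)\bigr)\cap[\mathcal F_j]\]
with the Cartier divisor $Y_j$, and call $\sm_j$ its push-forward to $Y^\sigma$. The classes $\rs_j$ and $\sm_j$ are natural, since for a system over $B$ the manifolds $F_j$ and $\mathcal F_j$ are submersive over $B^\sigma$ and commute with base change. We put
\[D_\nu=\begin{cases}\sm_0-\sum_j(-1)^j\gamma_j\rs_{|j|}&\hbox{if }\nu=1\ ,\\ \rs_0-\sum_j\gamma_j\sm_{|j|}&\hbox{if }\nu=-1\ .\end{cases}\]

Let $L$ be the normal bundle of $Y$ in $\cY_0$. We will prove that
\begin{equation}\label{div}
D_\nu=c_1(L)\cap D'\quad\hbox{for some natural class }D'\ .
\end{equation}
In the situation of the proposition $L$ is trivial, $\rs_j$ has degree $\Phi(F_j)$, and $\sm_j$ has degree $\Phi(F'_j)$. So \eqref{div} implies the proposition.

\no{3.3} Let $\mathbf C$ be a model of depth $k\geq1$, and $\mathsf G$ its group of linear automorphisms commuting with $\sigma$. In a system of depth $\leq k$ the stratum $Z=Y_k$ is a closed submanifold. The fixed points with model $\mathbf C$ form a union $Z_{\mathbf C}$ of components of $Z^\sigma$, over which the normal cones form a bundle with group $\mathsf G$. So an element $P$ of the completed ring $H^*(B\mathsf G,\C)$ defines a natural class in depth $\leq k$:
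\[[P]=i_*\bigl(P\cdot\Phi(T_{Z_{\mathbf C}})\cap[Z_{\mathbf C}]\bigr)\ .\]

\begin{lemma}
$a)$ A natural class in depth $<k$ extends to depth $\leq k$.

$b)$ A natural class in depth $\leq k$ which vanishes in depth $<k$ is a sum of classes $[P_{\mathbf C}]$, one for each model of depth $k$.
\end{lemma}

\pr $a)$ Blow up $Z$, or its preimage, in all spaces of the system. The blow-up of a cone at its vertex is locally isomorphic to the punctured cone, so the new diagram has depth $<k$. The fixed points on the exceptional divisor are eigenlines in the model cones. For the eigenvalue $1$ the condition of 3.1 holds, since it holds in the punctured model. Those with eigenvalue $-1$ form an open and closed subset of the fixed locus, which we remove. We get a system of depth $<k$ whose fixed locus is proper over $Y^\sigma$, and we push its class forward. This construction commutes with base change.

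$b)$ Let $D$ be the class. Its $\mathsf G$-equivariant value on $\mathbf C$ vanishes outside the vertex, so it is $i_*P_{\mathbf C}$ for some $P_{\mathbf C}$. After subtracting the $[P_{\mathbf C}]$ we may assume that these equivariant values are zero. By base change, $D$ then vanishes on every bundle of models. We must show that $D(Y)=0$ for all $Y$.

The deformation to the normal cone of $Z$ is a system over $\C$, with an action of $\C^*$ and deepest stratum $Z\times\C$. Its equivariant class vanishes outside this stratum, so it is $i_*(\alpha\times[\C])$ with $\alpha\in H^{\C^*}_*(Z^\sigma)$. On the central fibre it restricts to $i_*\alpha$. This fibre is a system over $Z$, whose restriction to $Z^\sigma$ is a bundle of models, with $\C^*$ acting by homotheties. Hence $i_*\alpha=0$.

Now $i_*$ is injective on the central fibre. Indeed, after embedding the cones in a vector bundle it becomes multiplication by the equivariant Euler class, which is monic in the generator of $H^2(B\C^*)$. So $\alpha=0$, and restricting to the fibre over $1$ gives $D(Y)=0$.\qed

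\no{3.4} We prove \eqref{div} by induction on the depth. In depth $0$ we have $\rs_0=\sm_0$, so $D_\nu=0$. Assume \eqref{div} in depth $<k$. By Lemma 4, in depth $\leq k$ we can write
\[D_\nu=c_1(L)\cap D'+\sum[P_{\mathbf C}]\ .\]
Let $\hbar\in H^2(B\mathsf G)$ be the weight of the coordinate $s$ of $\cC_{k,0}$; it corresponds to $c_1(L)$. It suffices to show that $\hbar$ divides $P_{\mathbf C}$. Since $H^*(B\mathsf G)$ is the ring of Weyl invariants, we must show that $P_{\mathbf C}$ vanishes on the connected kernel $T$ of $\hbar$ in a maximal torus.

By 2.2, if $\nu=1$ then $T$ is a maximal torus of $PGL(V)$ commuting with $\xi$. If $\nu=-1$ it is the image of a maximal torus of the isometry group, with weights $\pm x_i$ on $V$, times the rescalings of the line $\cC_{k,k}$, which do not affect our classes. In both cases the vertex is the only $T$-fixed point of $C_{k,0}$. Hence $P_{\mathbf C}|_T$ is the localization of the $T$-equivariant class $D_\nu(\mathbf C)$.

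The localization of $\rs_j$ is the sum, over the $T$-fixed points of $F_j$, of the products $\prod g(w)$ over the tangent weights $w$. For $j<k$, that of $\sm_j$ is the same sum for the fibre $s=1$, because the $T$-fixed locus of $\mathcal F_j$ is proper over the $s$-line. That of $\sm_k$ is $1$.

\emph{Case $\nu=1$.} A diagonal matrix fixed by $\sigma$ is zero, so $\sm_0$ contributes $0$. Let $a_i$ be the weights of $V$ and $\xi_i=\pm1$ the eigenvalues of $\xi$. At the coordinate subspace indexed by $I$, the tangent weights of $(T^*\Gr(m,V))^\sigma$ are $\xi_i\xi_l(a_l-a_i)$, for $i\in I$, $l\notin I$. In the variable of \eqref{landen}, put $x_i=a_i$ if $\xi_i=1$ and $x_i=a_i+\pi$ otherwise. Since $g(x+\pi)=g(-x)$, the class $\rs_j$ contributes $P_{k\pm j}$. The total is $0$ by Lemma 3 $a)$.

\emph{Case $\nu=-1$.} The $T$-fixed points of $F_0$ are the $2^k$ isotropic coordinate subspaces $W$. The tangent space there is $\wedge^2W^*\oplus\mathrm{Sym}^2W$ or its dual, so $\rs_0$ contributes $R$. The fixed points in the fibre $s=1$ of $\cC_{k,j}$ are the orthogonal coordinate decompositions $V=V'\oplus V''$ with $\dim V'=k+j$. The tangent space is $V'\otimes V''$, so $\sm_j$ contributes $Q_j=Q_{-j}$. The total is $0$ by Lemma 3 $b)$.\qed

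\section{Reflections}

\no{4.1} Let $\Lambda$ be the even unimodular lattice of signature $(4,20)$. We use the following form of the Torelli theorem (\cite{M3}, \S\S1 and 9). The lattice $H^2(X,\Z)$ has a canonical embedding as $v^\perp\subset\Lambda$, up to isometry of $\Lambda$, with $v$ primitive and $v^2=2n-2$. An isometry $H^2(X,\Z)\to H^2(X',\Z)$ is, up to sign, a parallel transport if and only if it extends to $\Lambda$. A parallel transport Hodge isometry is uniquely the product of the action of a birational map and an element of the reflection group of prime exceptional divisors. If it takes a K\"ahler class to a K\"ahler class, it is induced by an isomorphism. Finally, a birational map is determined by its action on $H^2$.

A \emph{type} is an involution $\sigma$ of $\Lambda$ with $\sigma v=\nu v$, whose invariant lattice in $v^\perp$ has signature $(1,*)$. We consider it up to isomorphism of $(\Lambda,\pm v,\sigma)$. Each pair $(X,\sigma)$ has a type. We denote by $L^\pm$ the eigenlattices of $\sigma$ in $v^\perp$, and by $\mathcal D$ the period domain of $L^-$.

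\begin{lemma}
Every type occurs, and $\Phi(F)$ depends only on the type.
\end{lemma}

\pr Fix a component of the moduli space of marked manifolds. For $\omega\in\mathcal D$ outside countably many hyperplanes, a manifold with period $\omega$ has Picard group $L^+$, so it carries an involution inducing $\sigma$. The set of periods of pairs of the given type is open in $\mathcal D$, since $\sigma$ extends over its fixed locus in $\Def(X)$. Hence this set meets each of the two components of $\mathcal D$ in a connected set.

Two pairs with the same period are related by a parallel transport Hodge isometry commuting with the involutions. By uniqueness, its birational factor is equivariant. So by Lemma 1, $\Phi(F)$ is a function of the period, and it is locally constant. The two components of $\mathcal D$ are exchanged by passing to the conjugate complex structure, which preserves Chern numbers.\qed

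\no{4.2} A \emph{root} is a vector of square $-2$. A root $r\in L^+\cup L^-$ is \emph{good} if $r\not\equiv v$ mod $2\Lambda$; equivalently, $\cH=\Z v\oplus\Z r$ is primitive. Composing $\sigma$ with the reflection in a good root gives another type of the same sign. We call this a \emph{move}.

\begin{proposition}
Let $n\geq3$, and assume Theorem $1\,a)$ in dimension $<2n$. Then $\Phi(F)-\Psi_n(t,\nu)$ is unchanged by a move.
\end{proposition}

We prove this in 4.3--4.6. By symmetry we may assume $r\in L^+$. Let $\sigma'$ be the new type; its trace is $t-2$. Let $\sigma^\circ$ be the one among $\sigma,\sigma'$ which acts on $\cH$ as the scalar $\nu$: it is $\sigma$ if $\nu=1$, and $\sigma'$ if $\nu=-1$. Put $v_j=v-jr$, so that $v_j^2=2(n-j^2)-2$. When $n-j^2\geq2$, let $\rho_j$ be a generator of $\cH\cap v_j^\perp$; thus $\rho_0=\pm r$.

\no{4.3} \emph{The contraction.} We choose $\omega\in\mathcal D$ and $h\in L^+\cap r^\perp$, with $h^2>0$, such that
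\begin{equation}\label{gen}
a\in\Lambda,\quad a^2\geq-2,\quad 0\leq(a,v)\leq v^2,\quad(a,\omega)=(a,h)=0\quad\Longrightarrow\quad a\in\cH\ .
\end{equation}
Each $a\notin\cH$ excludes a proper closed analytic subset of the pairs $(\omega,h)$, and these subsets are locally finite. So we may also assume that the real plane of $\omega$ is rational. The algebraic part of $\Lambda$ then has rank 22 and contains a hyperbolic plane (\cite{N}, 1.13.5). Hence $\Lambda$ is the Mukai lattice of a projective K3 surface $S$.

For $\eta>0$ small, consider the central charge $Z(a)=(a,-v+\eta r+ih)$. The algebraic classes with $a^2\geq-2$ and $|Z(a)|\leq v^2$ lie in a finite set independent of $\eta$. So by \eqref{gen}, the nonzero ones with $Z(a)\in[-v^2,0]$ are $r$ and classes of the form $v_k$, and none has $Z(a)=0$. After possibly changing the sign of $h$, the function $Z$ is therefore the central charge of a stability condition $\zeta_0$ on $S$ \cite{Br}. Let $\zeta_+$ be the perturbation obtained by replacing $h$ with $h+\eta'r$, for $\eta'$ very small.

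For $0\leq j\leq\sqrt n$, let $Y_j$ and $X_j$ be the reduced moduli spaces of semistable objects of class $v_j$ for $\zeta_0$ and $\zeta_+$. By \cite{BM1,BM2}, $X_j$ is projective of $K3^{[n-j^2]}$-type, with $H^2(X_j,\Z)=v_j^\perp$ if $n-j^2\geq2$. It is a K3 surface with $H^2=v_j^\perp/\Z v_j$ if $n-j^2=1$, and a point if $n=j^2$. The map $X_j\to Y_j$ contracts the curves on which the nef class $h$ vanishes, and $X_j$ has an ample class in the span of $h$ and $\cH$.

A $\zeta_0$-polystable object of class $v_j$ has the form $E\oplus E_r^{\oplus(k-j)}$, where $E$ is stable of class $v_k$ and $E_r$ is the stable object of class $r$. The space $V=\mathrm{Ext}^1(E_r,E)$ has dimension $2k$. By \cite{AS}, near this point $Y_j$ is isomorphic to the affine variety of the Ext-quiver, and $X_j\to Y_j$ is a variation of GIT quotient. Here the quiver variety is
\[\mathrm{Ext}^1(E,E)\times\{\C^{k-j}\xrightarrow{\ \alpha\ }V\xrightarrow{\ \beta\ }\C^{k-j}\mid\beta\alpha=0\}/\!\!/GL_{k-j}\ \cong\ \C^{2n-2k^2}\times C_{k,j}\ ,\]
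through $A=\alpha\beta$, and $X_j\to Y_j$ is a Springer resolution.

Adding $E_r^{\oplus j}$ maps $Y_j$ bijectively onto the locus of depth $\geq j$ in $Y=Y_0$. This locus is normal, so the map is an isomorphism. The isometry $\sigma$ fixes an ample class of $X=X_0$, so it is induced by an involution. As it fixes $h$, this involution descends to $Y$, and preserves each $Y_j$.

\no{4.4} \emph{The involution of the strata.} Let $j\geq1$, and let $\sigma_j$ be the induced birational involution of $X_j$. The complement of $Z_j=Y_j\smallsetminus Y_{j+1}$ in $X_j$ has codimension $\geq3$. The preimage $P$ of $Z_j$ in $X$ is a Grassmann bundle, which parametrizes extensions built from $E$ and $j$ copies of $E_r$. So for $w\in\cH^\perp$, the classes defined by $w$ on $X$ and on $X_j$ have the same pull-back to $P$. Since $H^2(X_j,\Q)\to H^2(P,\Q)$ is injective, $\sigma_j$ acts as $\sigma$ on $\cH^\perp$. In particular it is antisymplectic.

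We claim that \emph{$\sigma_j$ acts on $v_j^\perp$ as $\sigma^\circ$ when $n-j^2\geq2$.} Otherwise their product extends to an isometry of $\Lambda$ which is trivial on $\cH^\perp$ and sends $\rho_j$ to $-\rho_j$. If it sends $v_j$ to $-v_j$, then $\cH$ is 2-elementary, which is false for $n\geq3$. If it fixes $v_j$, it is a reflection of a unimodular lattice, so $\rho_j^2=-2$. This contradicts $v_j^2\,|\rho_j^2|\geq|\det\cH|=2v^2$.

If $\nu=1$ it follows that $\sigma_j$ fixes an ample class, hence is regular. We take $\tilde Y_j=X_j$ for the values of $j$ required in 3.1.

\no{4.5} \emph{The smoothings.} Let $j=0$, or let $\nu=-1$ and $j$ be arbitrary. If $Y_j$ is smooth we take for $\cY_j$ the trivial family; assume that it is singular.

By \cite{Na} and \cite{M2}, the map $X_j\to Y_j$ deforms over a finite Galois covering $\Def(X_j)\to\Def(Y_j)$ of smooth germs. Its group is the product of the Weyl groups of the codimension 2 singularities. So it is generated by the reflection in $r$ if $j=0$, and is trivial otherwise. In both cases the action of $\sigma$ on $\Def(Y_j)$ lifts to an involution of $\Def(X_j)$ which acts as $-\sigma'$ on the tangent space $H^{1,1}(X_j)$. Choose a disc in its fixed locus, tangent to $\rho_j$, and let $\cY_j$ be the induced deformation of $Y_j$. The Kuranishi family of $Y_j$ is universal, so $\sigma$ acts fibrewise on $\cY_j$.

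By Lemma 2, $\cY_j$ has the required local form. Its nearby fibres are smooth, hence equal to the corresponding deformations of $X_j$. Their involution acts as $\sigma$ on $\cH^\perp_\Q$, since this space is $H^2(Y_j,\Q)$ (\cite{KM}, 12.1). Their period is an eigenvector close to $\omega$, with a nonzero component along $\rho_j$. So $\rho_j$ is anti-invariant, and the involution acts on $v_j^\perp$ as $\sigma'$.

\no{4.6} \emph{Conclusion.} We check the condition of 3.1 at a fixed point of depth $k\geq1$. Let $\G\cong\Gr(k,2k)$ be its fibre in $X$, and $P$ the preimage of $Z_k$. The codimension of $P$ is $k^2=\dim\G$, and $\G$ has no holomorphic 1- or 2-forms. So the symplectic form identifies the normal bundle of $P$ along $\G$ with $\Omega_\G$.

Therefore $\sigma$ acts on this bundle by minus the natural lift of an automorphism of $\G$, that is, by $A\mapsto-\xi A\xi^{-1}$ or $A\mapsto A^*$. The two kinds coincide if $k=1$. If $k\geq2$, then $\pm\rho_1$ is relatively ample on $X_1$ and $\sigma_1^*\rho_1=\nu\rho_1$. So $\sigma$ preserves the two Springer resolutions of $C_{k,1}$ if $\nu=1$, and exchanges them if $\nu=-1$. Finally $\sigma$ fixes $s$. By 2.2 we have a model of sign $\nu$.

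We can now apply Proposition 1. Let $t^\circ$ be the trace of the type $\sigma^\circ$, so that $t^\circ=2+\nu+\Tr\sigma_{|\cH^\perp}$. For $j\geq1$ the fixed manifold occurring in the proposition has genus $\Psi_{n-j^2}(t^\circ,\nu)$. This is our assumption if $n-j^2\geq2$. It follows from the Lefschetz formula and $\Psi_1(t^\circ,\nu)=(t^\circ-\nu)c$ if $n-j^2=1$, and from $\Psi_0=1$ if $n=j^2$. On the other hand, the definition of $\Psi$ gives
\[\Psi_n(t-2,1)=\sum_j(-1)^j\gamma_j\Psi_{n-j^2}(t,1)\ ,\qquad\Psi_n(t,-1)=\sum_j\gamma_j\Psi_{n-j^2}(t-2,-1)\ .\]
Subtracting proves Proposition 2.\qed

\section{Reduction to Enriques surfaces}

\no{5.1} We write $U$ for the hyperbolic plane, $E_8$ for the negative definite lattice, and $I_{p,m}$ for the odd unimodular lattice of signature $(p,m)$. For a given type, let $N\subset\Lambda$ be the eigenlattice containing $v$, and $M=N^\perp$. Both are 2-elementary, with discriminant group $(\Z/2)^a$. The signature of $M$ is $(p,m)$, where $p=2$ if $\nu=1$ and $p=1$ if $\nu=-1$.

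A type is \emph{natural} if $\Lambda=\Lambda_{K3}\oplus U$ with $v\in U$ and $\sigma=\iota\oplus\nu$. It is the \emph{Enriques type} if moreover $\iota$ is the action of an Enriques involution. It is \emph{exceptional} if $M\cong U(2)^2\oplus E_8(2)$.

\begin{lemma}
Every non-exceptional type is connected by moves to the Enriques type of the same sign.
\end{lemma}

\pr A move in a root $r\in M$ replaces $M$ by $M\cap r^\perp$; we say that it \emph{removes} $r$.

(i) Suppose $a<\rk M$. Then $M$ is indefinite, and $M\otimes\Z_2$ has an even unimodular summand of rank 2. So $M$ contains everywhere locally a root $r$ with $(r,M)=\Z$. Since $M$ is unique in its genus (\cite{N}, 3.6.2), it contains such a root globally. This root is good because $(v,M)=0$.

Remove good roots as long as possible. We reach $M=M_0(2)$ with $M_0$ unimodular of rank $\leq12$. If $M_0=I_{p,m}$ with $m\geq2$, there are two roots incongruent mod 2, and one of them is good. So $M_0$ is $I_{p,0}$, $I_{p,1}$, $U^p$ or $U\oplus E_8$. The exceptional type cannot be reached, since for it neither $M$ nor $N\cong M$ contains a root.

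If $M=M_0(2)$ with $\rk M_0\leq9$ or $M_0=U\oplus E_8$, then $N$ contains $U^2$ (\cite{N}, 1.13.5 and 3.6.2). By Eichler's criterion (\cite{GHS}, 3.3), $N\cap v^\perp$ then contains $U$, and $v$ lies in a hyperbolic plane of $N$ if $(v,N)=\Z$.

(ii) Suppose $(v,N)\neq\Z$. This means that $v\equiv\mu$ mod $2\Lambda$ for some $\mu\in M$. A root in $U\subset N\cap v^\perp$ is then good, and the corresponding move replaces $M$ by $M\oplus\langle-2\rangle$. After at most two such moves $M=I_{p,m}(2)$ with $m\geq2$.

Let $x_i,e_i$ be an orthogonal basis, with $x_i^2=2$ and $e_i^2=-2$. One of the roots $r=e_i$ or $r=x_i+e_l+e_{l'}$ ($l\neq l'$) satisfies $(r,\mu)\equiv2$ mod 4 and $r\not\equiv\mu$ mod 2. It is good, and $M\cap r^\perp$ contains no vector congruent to $\mu$. So removing it gives $(v,N)=\Z$.

(iii) When $(v,N)=\Z$ all roots of $M$ are good, and removing them preserves this condition. By (i) we reach a natural type.

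(iv) For a natural type all roots in the eigenlattices of $\iota$ are good. Removing roots from the invariant lattice of $\iota$, as in (i), reduces it to $\langle2\rangle$, $U(2)$ or $U(2)\oplus E_8(2)$. In the last two cases the anti-invariant lattice contains $U$, so we can pass to some $I_{1,m}(2)$, and from there to $\langle2\rangle$. The vectors of square 2 in $\Lambda_{K3}$ form one orbit, so all natural types of a given sign are connected.\qed

\begin{lemma}
For the Enriques type of either sign, $\Phi(F)$ is the coefficient of $q^n$ in $\cE(q)$. Moreover $\cE(q)^2=\sum\Phi(S^{[m]})q^{2m}$ for a K3 surface $S$.
\end{lemma}

\pr If $\nu=1$, take $X=S^{[n]}$ with the involution induced by an Enriques involution $\iota$. If $\nu=-1$, rotate the complex structure of $S$ so that $\iota$ becomes antiholomorphic and conjugates the symplectic form $\varphi$. It induces an antiholomorphic involution of $S^{[n]}$, which acts by $-1$ on the class of the exceptional divisor. Choose an invariant Ricci-flat metric on $S^{[n]}$, and rotate again so that $\operatorname{Re}\varphi^{[n]}$ becomes a K\"ahler form. The involution is now holomorphic and antisymplectic, of the Enriques type. The Chern classes of $F$ are those of the real symplectic form $\operatorname{Re}\varphi^{[n]}|_F$.

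In both cases $F$ is the set of $\iota$-invariant subschemes, so it is empty for $n$ odd.\footnote{For $\nu=-1$ and $n\geq3$ odd this is a free involution with 11 moduli. It appears to be missing from the classification in \cite{MM}, which we do not use.} For $n=2m$ denote it by $F_m$. It maps to the symmetric power $\bar S^{(m)}$ of $\bar S=S/\iota$. Over an evenly covered open subset of $\bar S$ it is the Hilbert scheme of one sheet. This identification respects the complex structure if $\nu=1$, and the real symplectic form up to a factor 2 if $\nu=-1$. The form $\operatorname{Re}\varphi^{[m]}$ defines the usual Chern classes of $S^{[m]}$, by twistor deformation. As $F_m=\bar S^{[m]}$ when $\nu=1$, it remains to prove in both cases that
\begin{equation}\label{log}
\log\sum\Phi(S^{[m]})q^m=2\log\sum\Phi(F_m)q^m\ .
\end{equation}

We use a locality argument in the spirit of \cite{L}. Fix an integer $k$ and a metric on $\bar S$. Choose $0<\epsilon_1<\cdots<\epsilon_k=\epsilon$ with $k\epsilon$ less than the injectivity radius. For $m\leq k$, choose on $F_m$ a compatible almost complex structure (the given one if $\nu=1$) and a complex connection. We require them to be products near every point whose support splits into two parts at distance $\geq\epsilon_m$. This is possible by induction: the products already chosen agree wherever the support splits at distance $>\epsilon_{m-1}$, and we extend them by a partition of unity. Transport these data to $S^{[m]}$ by taking the product over the $\epsilon$-connected clusters of the support. Each cluster lies in a ball mapping isomorphically to $\bar S$.

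The top Chern--Weil forms of $\Phi$ push forward to measures on $\coprod\bar S^{(m)}$ and $\coprod S^{(m)}$. Take their logarithms for the convolution product, up to degree $k$. By the product property these are concentrated on $\epsilon$-connected cycles. The $\epsilon$-connected cycles of $S$ form a double covering of those of $\bar S$, and the two logarithms correspond under it. Taking total masses gives \eqref{log}.\qed

\begin{lemma}
For an exceptional type, $n$ is odd, $t=\nu=1$, and $\Phi(F)=0$.
\end{lemma}

\pr We have $N\cong M$, so $4\mid v^2$ and $t=\nu=1$. The involution of $\Lambda$ is unique up to conjugacy (\cite{N}, 3.6.2 and 3.6.3). We realize each primitive $v\in N$ by an involution without fixed points.

Let $\pi:S\to\bar S$ be the K3 cover of an Enriques surface, with involution $\iota$. We can write $H^2(S,\Z)=U\oplus K\oplus K$, where $K=U\oplus E_8$ and $\iota^*$ is $-1$ on $U$ and exchanges the copies of $K$. The map $\pi_*$ is onto on $H^2$, because $H_2(\Z/2,\Z)=0$. A preimage of the torsion class $K_{\bar S}$ is anti-invariant, and $\pi_*$ kills the image of $1-\iota^*$. So $U$ has an isotropic basis $e,e'$ with $\pi_*e=K_{\bar S}$. Put $\ell=e-2be'$ with $b>2n$; then $\ell^2=-4b$ and $\pi_*\ell=K_{\bar S}$.

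Take $(S,\iota)$ very general such that $\ell$ is the class of a line bundle $\mathcal L$. The functor $\Xi=\mathcal L\otimes\iota^*$ induces an involution $\sigma$ of the Mukai lattice. Its invariant lattice is spanned by $K(2)$, $(2,\ell,0)$ and $(0,0,1)$, so it is the exceptional one.

The functor $\Xi$ preserves the geometric stability conditions with central charge $(\,\cdot\,,e^{\beta+i\alpha})$, where $\beta-\ell/2$ is invariant and $\alpha$ is invariant, ample and large. A very general one is $v$-generic. Indeed, the class $w$ of a proper stable factor would project to $\lambda v\in N_\Q$ with $0<\lambda<1$. Then $w-\sigma w$ would be a nonzero multiple of $(0,\ell,\ell^2/2)$, giving $w^2\leq v^2-b<-2$. So $\Xi$ induces an involution of the given type on a smooth moduli space.

A fixed point gives a simple object $E$ with an isomorphism $\phi:E\to\Xi E$. Then $\Xi(\phi)\circ\phi$ is multiplication by a nowhere vanishing section of $\mathcal L\otimes\iota^*\mathcal L$. Bracketing $\Xi^2(\phi)\circ\Xi(\phi)\circ\phi$ in two ways shows that this section is invariant under $\iota$. So the norm of $\mathcal L$ is trivial, contradicting $\pi_*\ell\neq0$.\qed

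\no{5.2} \emph{Proof of Theorem $1$.} We have $\Psi_2(t,\pm1)=\frac12(t^2+23)c^2-8\delta$, so $a)$ holds for $n=2$ by \cite{B}. Let $n\geq3$. The Enriques and exceptional types have $\nu t=1$, so $a)$ holds for them by Lemmas 5, 7 and 8. It follows for all types by induction, using Lemma 6 and Proposition 2.

For $b)$, we have $t=21-2m$ if $\nu=1$ and $t=2m-19$ if $\nu=-1$, with $0\leq m\leq20$. The natural types give all $m\leq19$, because the invariant lattice of a K3 involution can have any rank from 1 to 20 (see \cite{B}, \S3). If $m=20$, then $N$ is positive definite and 2-elementary of rank $4-p$, hence isomorphic to $\langle2\rangle^{4-p}$. This lattice embeds primitively in $\Lambda$, and $v$ can be any primitive vector in it.\qed

\section{The other Chern numbers}

\begin{theorem}
$a)$ For each $n\geq3$ there are equivariantly birational pairs $(X,\sigma)$, $(X',\sigma')$ of $K3^{[n]}$-type whose fixed manifolds $F,F'$ have different Chern numbers.

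$b)$ The differences $[F]-[F']$ of such pairs generate the kernel of the surjection $\Phi:\Omega^U_*\otimes\Q\to\Q[c,\delta,\varepsilon]$. Hence a genus with values in a $\Q$-algebra is determined on all fixed manifolds by $(n,t,\nu)$ if and only if it factors through $\Phi$.
\end{theorem}

\pr Let $s_n$ be the Chern number $\int\sum x_i^n$. We will prove $a)$ with $s_n(F)\neq s_n(F')$ for $n\neq4$. By Milnor's theorem these differences, together with $\P^1,\P^2,\P^4$, are then polynomial generators of $\Omega^U_*\otimes\Q$. The differences are killed by $\Phi$ (Lemma 1), while
\[\Phi(\P^1)=2c\ ,\qquad\Phi(\P^2)=3c^2+\delta\ ,\qquad\Phi(\P^4)\equiv\tfrac12(3\delta^2-\varepsilon)\pmod c\ .\]
This implies $b)$.

\smallskip
\emph{The flops.} Let $b\in\{1,3\}$, and assume that $N=n+3-2b$ is at least 3. Write $N=2m+e$ with $e\in\{0,1\}$. Let $\bar S$ be the Hirzebruch surface $\mathbb F_e$, with fibre $\mathsf f$ and a section $\mathsf s$ of square $-e$. The class $D=m\mathsf f-\mathsf s$ has $D^2=-N$ and $H^*(\bar S,D)=0$, and is orthogonal to the ample class $H=\mathsf s+(m+e)\mathsf f$.

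Let $S\to\bar S$ be the K3 double covering branched along a very general curve $\Gamma\in|-2K_{\bar S}|$. This curve has genus 9, and $d:=D\cdot\Gamma=2(N-2)$. The space $H^1(S,D)$ is anti-invariant, of dimension $N-2$.

Consider rank 2 sheaves on $S$ with $c_1=D$ and $c_2=b$. The polarization $H$ lies on a wall, which is crossed in several steps, one for each splitting $b=b_1+b_2$ \cite{EG}. The moduli spaces on the two sides of the step $(b,0)$ are manifolds $X,X'$ of $K3^{[n]}$-type. They are related by the Mukai flop of $\P(V)\to S^{[b]}$, where $V$ has fibre $\mathrm{Ext}^1(\cO_S,I_Z(D))$ at $Z$. The covering involution acts antisymplectically on both, and equivariantly
\[0\to D^{[b]}\to V\to H^1(S,D)\otimes\cO\to0\ .\]

Over the fixed manifold $F_b$ of $S^{[b]}$, write $V=V^+\oplus V^-$, with Chern roots $a_i$ and $a'_l$. Then $F$ contains $\P(V^\pm)$ with normal bundle $(V^\mp)^*(-1)$, and $F'$ contains $\P((V^\mp)^*)$ with normal bundle $V^\pm(-1)$. The blow-ups along these submanifolds coincide. So $[F]-[F']$ can be computed on the projective completions of the normal bundles, as in \cite{T}. Localize for the homotheties; the divisors at infinity cancel. For the genus $\Phi_g$ attached as in 1.2 to any series $g(z)=1/z+\cdots$, we find that $\Phi_g(F)-\Phi_g(F')$ equals
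\begin{equation}\label{flop}
\int_{F_b}\Phi_g(T_{F_b})\,\Res_z\Bigl(\prod g(z+a_i)\prod g(-z-a'_l)+\prod g(z+a'_l)\prod g(-z-a_i)\Bigr)\ .
\end{equation}
The series $g=1/z+z^{n-1}$ gives $s_n$.

\smallskip
\emph{The case $n$ odd or $n=4$.} Take $b=1$. Then $F_b=\Gamma$, $V^+=D|_\Gamma$, and $V^-$ is trivial of rank $n-1$. So \eqref{flop} is $2d\,\Res g'(z)g(-z)^{n-1}$. For $n$ odd this gives $s_n(F)-s_n(F')=4d(n-1)\neq0$. For $n=4$ and $g=1/z+1+z^2$ it is $24d\neq0$.

\smallskip
\emph{The case $n$ even, $n\geq6$.} Take $b=3$; the rank of $V$ is $r=n-2$. Let $p_i$ be the power sums of the Chern roots of $D^{[3]}$. The residue is invariant under translation of $z$, and \eqref{flop} becomes
\[s_n(F)-s_n(F')=\frac2{r^2}\Bigl(\binom n3-\frac r3\Bigr)\int_{F_3}(-1)^{\rk V^-}\bigl(r^2p_3-3rp_1p_2+2p_1^3\bigr)\ .\]
The manifold $F_3$ has two components, on which the signs are opposite: $\Gamma^{(3)}$, and the blow-up $\Gamma'$ of $\bar S\times\Gamma$ along the diagonal copy of $\Gamma$.

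On $\Gamma^{(3)}$, Grothendieck--Riemann--Roch gives $\operatorname{ch}(D^{[3]})=d-8+(11-d+\theta)e^{-x}$, where the standard classes $x,\theta$ satisfy $\int x^{3-i}\theta^i=9!/(9-i)!$. On $\Gamma'$ the Chern roots are the pull-backs of $D$ and $D+K_{\bar S}$ from $\bar S$, and $D|_\Gamma-E$. Here $E$ is the exceptional divisor, with $E^3=-16$. We obtain
\[\begin{array}{c|ccc}
&\int p_3&\int p_1p_2&\int p_1^3\\ \hline
\Gamma^{(3)}&d+16&-d^2-5d+32&d^3-6d^2-15d+64\\
\Gamma'&-3d+16&-d^2+(3-2N)d+32&-6d^2+(15-12N)d+64
\end{array}\]
Since $N=r-1$ and $d=2(r-3)$, the integral is $\pm6d(r+2)(r-1)\neq0$.\qed

\section{Examples}

\no{7.1} An EPW cube has $n=3$, $t=-19$ and $\nu=1$. Theorem 1 gives $\Phi(F)=-1200c^3+160c\delta$. So $e(F)=-1200$ and $\chi(\cO_F)=-130$, in agreement with \cite{R}.

\no{7.2} An ample class of square 2 defines an antisymplectic involution with $t=-19$ and $\nu=-1$. Its fixed manifold has one or two components, according to the divisibility of the class \cite{FMOS1}. In both cases $\Phi(F)$ is the coefficient of $q^n$ in $\Theta(q)^{-9}\cE(q)$. In particular $\chi(\cO_F)$ is the coefficient of $q^n$ in
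\[\frac1{(1+q)^9(1-q^2)}=1-9q+46q^2-174q^3+541q^4-1461q^5+\cdots\]
The coefficients $-9$ and $46$ correspond to the plane sextic and to the fixed surface of a double EPW sextic.

\no{7.3} For $n=4$ and divisibility 2, $X$ is the Lehn--Lehn--Sorger--van Straten eightfold of a cubic fourfold. Then $F$ is the disjoint union of the cubic and a fourfold $F_+$ of general type \cite{FMOS2}. The corollary gives $\chi(\cO_F)=541$, $e(F)=10152$ and $\mathrm{sign}(F)=64$. Subtracting the invariants of the cubic, we get
\[\chi(\cO_{F_+})=540\ ,\qquad e(F_+)=10125\ ,\qquad\mathrm{sign}(F_+)=45\ .\]

\begin{thebibliography}{99}

\bibitem{AS} E. Arbarello and G. Sacc\`a, `Singularities of Bridgeland moduli spaces for K3 categories: an update', arXiv:2307.07789.

\bibitem{Ba} T. Baird, `Cohomology of fixed point sets of anti-symplectic involutions in the Hilbert scheme of points on a surface', arXiv:2311.16287.

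\bibitem{BM1} A. Bayer and E. Macr\`i, `Projectivity and birational geometry of Bridgeland moduli spaces', {\em J. Amer. Math. Soc.} \textbf{27} (2014), 707--752.

\bibitem{BM2} A. Bayer and E. Macr\`i, `MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations', {\em Invent. Math.} \textbf{198} (2014), 505--590.

\bibitem{B} A. Beauville, `Antisymplectic involutions of holomorphic symplectic manifolds', {\em J. Topol.} \textbf{4} (2011), 300--304.

\bibitem{BL} L. Borisov and A. Libgober, `McKay correspondence for elliptic genera', {\em Ann. of Math.} (2) \textbf{161} (2005), 1521--1569.

\bibitem{Br} T. Bridgeland, `Stability conditions on K3 surfaces', {\em Duke Math. J.} \textbf{141} (2008), 241--291.

\bibitem{EG} G. Ellingsrud and L. G\"ottsche, `Variation of moduli spaces and Donaldson invariants under change of polarization', {\em J. Reine Angew. Math.} \textbf{467} (1995), 1--49.

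\bibitem{FMOS1} L. Flapan, E. Macr\`i, K. O'Grady and G. Sacc\`a, `The geometry of antisymplectic involutions, I', arXiv:2102.02161.

\bibitem{FMOS2} L. Flapan, E. Macr\`i, K. O'Grady and G. Sacc\`a, `The geometry of antisymplectic involutions, II', arXiv:2309.02238.

\bibitem{GS} L. G\"ottsche and W. Soergel, `Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces', {\em Math. Ann.} \textbf{296} (1993), 235--245.

\bibitem{GHS} V. Gritsenko, K. Hulek and G. Sankaran, `Abelianisation of orthogonal groups and the fundamental group of modular varieties', {\em J. Algebra} \textbf{322} (2009), 463--478.

\bibitem{KM} J. Koll\'ar and S. Mori, `Classification of three-dimensional flips', {\em J. Amer. Math. Soc.} \textbf{5} (1992), 533--703.

\bibitem{KP} H. Kraft and C. Procesi, `Closures of conjugacy classes of matrices are normal', {\em Invent. Math.} \textbf{53} (1979), 227--247; `Minimal singularities in $GL_n$', {\em Invent. Math.} \textbf{62} (1981), 503--515.

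\bibitem{L} J. Li, `Zero dimensional Donaldson--Thomas invariants of threefolds', {\em Geom. Topol.} \textbf{10} (2006), 2117--2171.

\bibitem{MM} E. Macr\`i and G. Mongardi, `The classification of Enriques manifolds of $K3^{[n]}$-type', arXiv:2612.39645.

\bibitem{M1} E. Markman, `Brill--Noether duality for moduli spaces of sheaves on K3 surfaces', {\em J. Algebraic Geom.} \textbf{10} (2001), 623--694.

\bibitem{M2} E. Markman, `Modular Galois covers associated to symplectic resolutions of singularities', {\em J. Reine Angew. Math.} \textbf{644} (2010), 189--220.

\bibitem{M3} E. Markman, `A survey of Torelli and monodromy results for holomorphic-symplectic varieties', {\em Complex and differential geometry}, Springer Proc. Math. \textbf{8} (2011), 257--322.

\bibitem{Na} Y. Namikawa, `Deformation theory of singular symplectic $n$-folds', {\em Math. Ann.} \textbf{319} (2001), 597--623.

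\bibitem{N} V. Nikulin, `Integral symmetric bilinear forms and some of their applications', {\em Math. USSR Izv.} \textbf{14} (1980), 103--167.

\bibitem{O} S. Ochanine, `Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques', {\em Topology} \textbf{26} (1987), 143--151.

\bibitem{Ri} R. Rim\'anyi, `Thom polynomials, symmetries and incidences of singularities', {\em Invent. Math.} \textbf{143} (2001), 499--521.

\bibitem{R} F. Rizzo, `On the fixed locus of the antisymplectic involution of an EPW cube', arXiv:2505.15717.

\bibitem{S} S. Schreieder, `Dualization invariance and a new complex elliptic genus', arXiv:1109.5394.

\bibitem{T} B. Totaro, `Chern numbers for singular varieties and elliptic homology', {\em Ann. of Math.} (2) \textbf{151} (2000), 757--791.

\end{thebibliography}
\end{document}
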